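# The Similarity Metric Determines the Minimax Regret of Lipschitz-Fair Contextual Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two-armed linear contextual bandits on $[0,1]^d$ in which every policy must be Lipschitz for the $\ell_\nu$ metric. Xue, Wang, Jiang, Zhao and Yu bounded the regret by $\sqrt T+T^{1-1/(d-1)}$, up to logarithms, and proved a corresponding lower bound for $\nu=1$. We show that this exponent can be improved for every $1<\nu<\infty$ and $d\ge4$, and we determine the minimax regret up to constants for all $\nu$ and $d$.

For contexts with a bounded density, the minimax regret is $\sqrt T\vee T^{1-\min\{\nu,2\}/(d-1)}$ when $1<\nu<\infty$. Under Euclidean fairness it is therefore $\sqrt T$ up to dimension five. When $\nu\in\{1,\infty\}$ it is $\sqrt T\vee T^{1-1/(d-1)}$, except at $d=3$, where it is $\sqrt{T\log T}$. Our algorithm needs neither the horizon nor any condition on the decision boundary.

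The same rates hold for arbitrary context laws, unless $2\le\nu<\infty$ and $d\ge5$. In that case we prove that an extra power of $\log T$ is both necessary and sufficient.

## 1 Introduction

Individual fairness asks a decision rule to give similar people similar chances (Dwork et al., 2012). In a contextual bandit, this makes the probability of pulling an arm a Lipschitz function of the context. The best such policy depends on the law of the contexts, so learning it is a nonparametric problem even when rewards are linear.

Xue et al. (2026) introduced this problem and showed that an optimal policy is determined by its values on the decision boundary. Counting Lipschitz functions on the boundary gave them regret $\sqrt T+T^{1-1/(d-1)}$, up to logarithms, for every $\ell_\nu$ metric. Their lower bound covers $\nu=1$ with Lipschitz constant $L<1$.

This count is too large when the norm is smooth. At distance $s$ from the boundary, an optimal Euclidean-fair policy is semiconcave or semiconvex with constant $1/s$. The reward gap there is of order $s$, which cancels the singularity. The metric therefore enters the exponent of the regret.

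### 1.1 Related literature

We build on Xue et al. (2026), whose Theorems 4, 6 and 7 are, to our knowledge, the best previous bounds. The canonical extension and the linear program below are theirs.

Semiconcavity gives fast rates in statistical optimal transport (Chizat et al., 2020; Manole and Niles-Weed, 2024). Our entropy bound uses two ideas of Hundrieser et al. (2024): entropy passes through $c$-transforms, and Hölder costs can be mollified. Kato and Wang (2026) sample pairs from an optimal coupling and match their midpoints, and our use of sections of transport rays is related. The $\sqrt{\log n}$ phenomenon in the plane is due to Ajtai et al. (1984). For it we adapt the arguments of Ambrosio et al. (2019) and Bobkov and Ledoux (2021). Offset processes appear in Liang et al. (2015).

Our algorithm treats policies as actions of a linear bandit, as in Hanna et al. (2023). It builds a gap-weighted spanner (Awerbuch and Kleinberg, 2008; Zhu et al., 2022) by the greedy method of Kumar and Yıldırım (2005). The induction over epochs follows Simchi-Levi and Xu (2022).

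### 1.2 List of contributions

- We determine the minimax regret for every $L>0$, over a class of context laws that includes bounded densities and their discrete and mixed analogues (Corollary 5).

| Metric | $d\le2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| $\nu\in\{1,\infty\}$ | $\sqrt T$ | $\sqrt{T\log T}$ | $T^{1-1/(d-1)}$ |
| $1<\nu<2$ | $\sqrt T$ | $\sqrt T$ | $\sqrt T\vee T^{1-\nu/(d-1)}$ |
| $2\le\nu<\infty$ | $\sqrt T$ | $\sqrt T$ | $\sqrt T\vee T^{1-2/(d-1)}$ |

- The upper bound (Theorem 3) drops the density lower bound, the eigenvalue condition and the boundary condition of Xue et al. (2026).
- For arbitrary context laws the table is still exact, except in its last row with $d\ge5$. There the minimax regret is larger by a factor between $(\log T)^{2/(d-1)^2}$ and $(\log T)^{2/(d-1)}$.

Section 2 sets up the problem, Section 3 studies canonical policies, Section 4 gives the algorithm and Section 5 the lower bounds. Proofs are in the appendices.

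**Notation.** Put $m=d-1$ and $D=d+1$. We write $|x|$ for the Euclidean norm, $\|x\|=L\|x\|_\nu$, $\tilde x=(1,x^\top)^\top$, and $[a]_{[0,1]}$ for clipping. Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $d,\nu,L$ and the constants in the assumptions in force.

We write $\xi=O_*(a)$ if $(\mathbb E|\xi|^k)^{1/k}\le Ck^Ca$ for all $k\ge1$. Such bounds can be added and multiplied. They imply $|\xi|\le Ca\log^C(e/\eta)$ with probability at least $1-\eta$.

## 2 Problem formulation

### 2.1 Setup

Contexts $X_t$ are i.i.d. with unknown law $P$ on $\mathcal X=[0,1]^d$. Arm $k\in\{1,2\}$ has reward $\tilde X_t^\top\beta_k^*$ plus noise, and $\theta^*=\beta_1^*-\beta_2^*$. Fix $L>0$ and $\nu\in[1,\infty]$. The class $\mathcal P$ of *fair policies* consists of the $[0,1]$-valued functions with $|p(x)-p(y)|\le\|x-y\|$. By McShane's extension we regard them as defined on $\mathbb R^d$.

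Before seeing $X_t$, the learner picks $p_t\in\mathcal P$. It pulls $A_t=1$ with probability $p_t(X_t)$ and $A_t=2$ otherwise, and observes the reward $Y_t$. Put
$$\psi(p,p')=\mathbb E[\tilde X\{p(X)-p'(X)\}],\qquad \Gamma_\theta(p)=\max_{p'\in\mathcal P}\theta^\top\psi(p',p).$$
The regret against the best fair policy is $\mathfrak R_T=\sum_{t\le T}\Gamma_{\theta^*}(p_t)$.

### 2.2 Assumptions and rates

**Assumption 1 (Rewards).** We have $|\beta_k^*|\le C_\beta$. The noise variables are centred and $\sigma$-sub-Gaussian. They are independent of each other, of the contexts and of the learner's randomisation.

**Assumption 2 (Layers).** For every $\theta\in\mathbb R^D$, we have $\sum_{s\in2^{\mathbb Z}}P(s\le|\tilde X^\top\theta|<2s)^{1/2}\le\Lambda$.

A bounded density satisfies Assumption 2, because then $P(|\tilde X^\top\theta|<2s)\le Cs/\max_{\mathcal X}|\tilde x^\top\theta|$. So does a law that fixes some coordinates and has a bounded density in the others, and so does any finite mixture of such laws.

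Let $\alpha=\min\{\nu,2\}$ for $\nu<\infty$ and $\alpha=1$ for $\nu=\infty$. Let $\alpha^*$ be the conjugate exponent, and put
$$\rho_n=\begin{cases}n^{-\alpha/m},&m>2\alpha,\\ \sqrt{\log(en)/n},&m=2,\ \alpha=1,\\ n^{-1/2},&\text{otherwise.}\end{cases}$$
Call $(\nu,d)$ *exceptional* if $2\le\nu<\infty$ and $d\ge5$. Assumption 2 is used only in that case. Set $\bar\rho_n=\rho_n\log^{2/m}(en)$ if $(\nu,d)$ is exceptional and Assumption 2 is not imposed. Otherwise set $\bar\rho_n=\rho_n$.

## 3 Structural consequences of the metric

### 3.1 Regularity of canonical policies

The exponent $\alpha$ measures the smoothness of the norm. If $\zeta$ is a subgradient of $\|\cdot\|$ at $x\ne0$, then
$$0\le\|x+w\|-\|x\|-\zeta^\top w\le C|x|^{1-\alpha}|w|^\alpha\quad\text{for all }w.\tag{1}$$
This is immediate if $\alpha=1$ or $|w|\ge|x|/2$. Otherwise it holds because the gradient is homogeneous of degree zero and $(\alpha-1)$-Hölder on the sphere.

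Suppose that $\tilde x^\top\theta$ takes both signs on $\mathcal X$. Let $H\subset\mathbb R^d$ be its zero set and $\tau(x)$ the signed Euclidean distance to $H$, so that $|\tau|\le\sqrt d$ on $\mathcal X$. For $p\in\mathcal P$, define
$$\mathsf Kp(x)=\begin{cases}1\wedge\min_{h\in H}\{p(h)+\|x-h\|\},&\tau(x)\ge0,\\ 0\vee\max_{h\in H}\{p(h)-\|x-h\|\},&\tau(x)\le0.\end{cases}$$
This is the canonical extension of Xue et al. (2026), taken from the whole hyperplane. Both formulas are Lipschitz and equal $p$ on $H$, so $\mathsf Kp\in\mathcal P$. Also $\tau\,\mathsf Kp\ge\tau p$. Write $\mathcal C=\mathsf K\mathcal P$.

**Lemma 1.** *Let $d\ge2$ and $0<s\le\sqrt d$, and let $\mathcal B$ be a fixed ball.*

*(a) If $p\in\mathcal C$ and $\tau(z)=s$, there is $\zeta$ with $p(z+w)\le p(z)+\zeta^\top w+Cs^{1-\alpha}|w|^\alpha$ for all $w$.*

*(b) The $\delta$-entropy of $\mathcal C$ in the supremum norm on $\mathcal B\cap\{|\tau|\ge s\}$ is at most $C(s^{1-\alpha}/\delta)^{m/\alpha}$.*

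### 3.2 Learning with a known reward gap

Given $\theta$ and contexts $X_1,\dots,X_n$, maximise $\sum_i(\tilde X_i^\top\theta)z_i$ over $z\in[0,1]^n$ subject to $|z_i-z_j|\le\|X_i-X_j\|$. Extend the solution to a fair policy, apply $\mathsf K$, and call the result $\mathsf{LP}(\theta)$. It maximises the empirical reward over $\mathcal P$. If $\tilde x^\top\theta$ does not change sign on $\mathcal X$, let $\mathsf{LP}(\theta)$ be an optimal constant policy.

**Theorem 2.** *For every fixed $\theta$ and every context law, $\Gamma_\theta(\mathsf{LP}(\theta))=O_*(|\theta|\bar\rho_n)$.*

Entropy alone loses a logarithm at $m=2\alpha$. To avoid this, we project the sample along the transport rays of the optimal policy. The slope of any competing policy is then controlled by its own excess risk.

## 4 Optimal fair policy with incomplete information

### 4.1 Policy learning

The class $\mathcal P$ is convex, so we explore by mixing outputs of $\mathsf{LP}$. The following routine finds two policies that are informative about a direction $u$, together with a weight at which they are affordable.

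**Algorithm 1 (Probe).** The input is $\theta$, a unit vector $u\in\mathbb R^D$, $\varepsilon>0$, and two blocks of $n$ contexts.

1. For $s\in2^{\mathbb Z}$, compute $p_s^\pm=\mathsf{LP}(\theta\pm su)$ on the first block.
2. Let $\hat\psi_s$ be the average of $\tilde X\{p_s^+(X)-p_s^-(X)\}$ over the second block, and put $b_s=s\,u^\top\hat\psi_s$.
3. Call $s$ *admissible* if $b_s\ge(1+s^2)\varepsilon$. Select an admissible $s$ maximising $b_s/s^2$. Return $p^\pm=p_s^\pm$, $w=\varepsilon/b_s$ and $v=\sqrt w\,\hat\psi_s+\varepsilon u$.
4. If no $s$ is admissible, return $p^\pm\equiv1/2$, $w=0$ and $v=\varepsilon u$.

Since $b_s\le s\sqrt D$, only scales in $[\varepsilon/\sqrt D,\sqrt D/\varepsilon]$ need to be computed.

**Algorithm 2 (Fair spanner).** Epoch $j=0,1,\dots$ consists of $2D+2$ blocks of $2^j$ rounds, all played with one policy $p^{(j)}$. Start with $p^{(0)}\equiv1/2$. At the end of epoch $j$, put $\varepsilon_j=\bar\rho_{2^j}$ and proceed as follows.

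1. On the first block, let $\hat\beta_k$ minimise $\sum_{t:A_t=k}(Y_t-\tilde X_t^\top\beta)^2+|\beta|^2$ over $|\beta|\le C_\beta$. Put $\hat\theta_j=\hat\beta_1-\hat\beta_2$.
2. On the second block, compute $p^\circ=\mathsf{LP}(\hat\theta_j)$.
3. For $i=1,\dots,D$, pick a unit vector $u_i$ orthogonal to $v_1,\dots,v_{i-1}$. Run Algorithm 1 with $(\hat\theta_j,u_i,\varepsilon_j)$ on two unused blocks, obtaining $p_i^\pm,w_i,v_i$.
4. Set $p^{(j+1)}=D^{-1}\sum_{i}\{(1-w_i)p^\circ+w_i(p_i^++p_i^-)/2\}$.

The algorithm solves $O(\log^2T)$ linear programs in $T$ rounds.

### 4.2 Fairness and regret control

**Theorem 3.** *Let $d\ge1$, $\nu\in[1,\infty]$ and $L>0$, and let Assumption 1 hold. Every policy played by Algorithm 2 is fair. For every $T$ and $\eta\in(0,1)$,*
$$\mathbb E\,\mathfrak R_T\le CT\bar\rho_T,\qquad\mathbb P\{\mathfrak R_T>CT\bar\rho_T\log^C(e/\eta)\}\le\eta.$$

**Sketch of the proof.** Each probe costs $O_*(\varepsilon_j)$ per round. Its selection rule discounts errors geometrically away from one deterministic scale, so no union bound over scales is needed. The $D$ probes together reveal the reward difference between any two nearly optimal policies to accuracy $O_*(\varepsilon_j)$. A contraction from one epoch to the next finishes the proof.

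## 5 Optimality and minimax lower bounds

Xue et al. (2026) work with two classes of instances satisfying Assumption 1. In $\mathcal G_{\rm cts}$ the context density is bounded above and below. In $\mathcal G_{\rm gen}\supset\mathcal G_{\rm cts}$ the smallest eigenvalue of $\mathbb E\tilde X\tilde X^\top$ is bounded below. Both require a non-degenerate decision boundary through the interior of the cube (their Assumption 4). Below, the constants defining these classes, and $\Lambda$, are chosen suitably in terms of $(d,\nu,L)$.

**Theorem 4.** *Let $L>0$. For all large $T$, every learner that plays fair policies satisfies the following.*

*(a) $\mathbb E\mathfrak R_T\ge c\sqrt T$ on some instance in $\mathcal G_{\rm gen}$ with a bounded density. If $L<1$, the instance lies in $\mathcal G_{\rm cts}$.*

*(b) If $m\ge2\alpha$, then $\mathbb E\mathfrak R_T\ge cT\rho_T$ on some instance in $\mathcal G_{\rm cts}$.*

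*(c) If $(\nu,d)$ is exceptional, then $\mathbb E\mathfrak R_T\ge cT\rho_T(\log T)^{2/m^2}$ on some instance in $\mathcal G_{\rm gen}$.*

**Corollary 5.** *The minimax expected regret is of exact order $T\rho_T$ in each of the following settings:*

- *under Assumptions 1 and 2, for all $(d,\nu,L)$;*
- *under Assumption 1 alone, or over $\mathcal G_{\rm gen}$, if and only if $(\nu,d)$ is not exceptional;*
- *over $\mathcal G_{\rm cts}$, if $L<1$ or $m\ge2\alpha$.*

Part (c) uses fans of transport rays nested at about $\log T$ different lengths. Assumption 2 prevents a law from giving substantial mass to so many lengths at once.

## 6 Conclusions

The smoothness of the similarity metric determines the cost of learning an individually fair policy. Two questions remain open. For exceptional $(\nu,d)$ and arbitrary laws, we locate the power of $\log T$ only between $2/m^2$ and $2/m$. For densities bounded below, with $L\ge1$ and $m<2\alpha$, we do not determine when regret below $\sqrt T$ is possible. We have also not optimised the power of $\log(e/\eta)$ in Theorem 3.

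# Appendices

## A Proofs of results in Section 3

The substitution $(\theta,p)\mapsto(-\theta,1-p)$ exchanges the two sides of $H$. We therefore give one-sided arguments for the positive side only.

### A.1 Proof of Lemma 1

For (a), take $\zeta=0$ if $p(z)=1$. Otherwise apply (1) at $z-h$, where $h\in H$ attains the minimum defining $p(z)$.

For (b), we may assume $\delta\le1$. If $\tau(x)\ge s$, every segment from $H$ to $x$ meets $H_s=\{\tau=s\}$. Hence
$$p(x)=1\wedge\min_{z\in H_s}\{p(z)+\|x-z\|\}.$$
Only points with $\|x-z\|\le1$ matter, so it suffices to cover the restrictions of $\mathcal C$ to a cube of side $C$ in $H_s$.

On $H_s$, the policy $p$ is the infimum of $1$ and the functions $p(h)+\|\cdot-h\|$, $h\in H$. Convolve each of these on $H_s$ with an even, smooth, compactly supported kernel of width $b$, where $s^{1-\alpha}b^\alpha=\delta$. By (1), each function changes by at most $C\delta$ and acquires a Hessian bounded by $C\delta b^{-2}$. Note that $\delta b^{-2}\ge c$.

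Thus $p$ is within $C\delta$ of a fixed quadratic plus a concave function whose supremum norm and Lipschitz constant are at most $M=C\delta b^{-2}$. On a fixed $m$-dimensional cube, such concave functions have $\delta$-entropy at most $C(M/\delta)^{m/2}$ (Bronshtein, 1976). This equals $Cb^{-m}$, and rescaling $\delta$ proves (b). ∎

### A.2 An offset inequality

**Lemma 6.** *Let $\mathcal F$ be a class of functions with $|g|\le a\mathbf 1_E$ and supremum-norm $\delta$-entropy at most $(a/\delta)^2$. If $P_n$ is the empirical measure of $n$ i.i.d. draws from $P$, then*
$$\mathbb E\sup_{g\in\mathcal F}\{(P_n-P)g-P|g|/8\}\le Ca\sqrt{P(E)/n}.$$

*Proof.* Take $a=1$. Put $g_0=0$. For $k\ge1$, let $g_k$ be a $2^{-k}$-approximant of $g$, soft-thresholded at $2^{-k}$. Then $|g_k|\le|g|$ and $|g-g_k|\le2^{1-k}$. The increment $u_k=g_k-g_{k-1}$ ranges over at most $\exp(2\cdot4^k)$ functions, and $|u_k|\le6\min\{2^{-k},|g|\}$.

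Put $\lambda_k=2^k/1152$. Since $\sum_k2^k\min\{2^{-k},|g|\}^2\le4|g|$, we have $\sum_k\lambda_kPu_k^2\le P|g|/8$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathbb E\max_{u_k}\{(P_n-P)u_k-\lambda_kPu_k^2\}\le\frac{2\cdot4^k}{n\lambda_k}.$$
Stopping the chain at $K\ge0$ yields the bound $C2^K/n+4\cdot2^{-K}P(E)$, where the first term is absent if $K=0$. Optimise over $K$. ∎

### A.3 Proof of Theorem 2

We may assume that $\tilde x^\top\theta$ takes both signs on $\mathcal X$. By scaling, we may also assume that it equals $\tau(x)$. Write $\Gamma=\Gamma_\theta$.

**Step 1: Reduction.** Let $p^*\in\mathcal C$ be optimal, write $f=p-p^*$, and put
$$Z=\sup_{p\in\mathcal C}\{(P_n-P)(\tau f)-\Gamma(p)/2\}\ge0.$$
Empirical optimality gives $\Gamma(\mathsf{LP}(\theta))\le2Z$. The bounded differences inequality gives $Z-\mathbb EZ=O_*(n^{-1/2})$. It remains to show $\mathbb EZ\lesssim\bar\rho_n$.

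For dyadic $s\le\sqrt d$, let $\mathcal A_s=\{x\in\mathcal X:s\le|\tau(x)|<2s\}$ and $\pi_s=P(\mathcal A_s)$. For $m\ge2\alpha$, put
$$W=n^{-1}+n^{-\alpha/m}\sum_{s\ge1/n}s^{2-\alpha}\pi_s^{1-\alpha/m}.$$
The sum is bounded if $\alpha<2$. If $\alpha=2$, it is at most $\Lambda$ under Assumption 2, and at most $C\log^{2/m}(en)$ in general by Hölder's inequality. So $W\lesssim\bar\rho_n$.

**Step 2: The case $m\ne2\alpha$.** We use symmetrisation and Dudley's entropy integral. For $d=1$, the functions $\tau f$ have entropy $C/\delta$, so $\mathbb EZ\lesssim n^{-1/2}$. For $d\ge2$, Lemma 1 shows that the functions $\tau f\mathbf 1_{\mathcal A_s}$ have entropy at most $C(s^{2-\alpha}/\delta)^{m/\alpha}$. They are bounded by $2s$.

If $m<2\alpha$, the whole class therefore has entropy $C\delta^{-m/\alpha}\log(C/\delta)$, and again $\mathbb EZ\lesssim n^{-1/2}$.

If $m>2\alpha$ and $N$ sample points lie in $\mathcal A_s$, truncate the integral at $s^{2-\alpha}N^{-\alpha/m}$. The expected Rademacher supremum over that layer is at most $Cs^{2-\alpha}N^{1-\alpha/m}$. Jensen's inequality gives $\mathbb EZ\lesssim W$.

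From now on $m=2\alpha$.

**Step 3: Transport rays.** Adjoin an isolated point $\star$ to $\mathcal X$. Transport $\tau_+P+(1+P\tau_-)\delta_\star$ to $\tau_-P+(1+P\tau_+)\delta_\star$. The cost is $\|x-y\|$ on $\mathcal X^2$, one on $\mathcal X\times\{\star\}$, and zero when the first argument is $\star$.

Kantorovich duality (Villani, 2009, Theorem 5.10) gives an optimal plan and potentials such that $\phi_1(x)-\phi_2(y)$ is at most the cost, with equality almost everywhere under the plan. The plan charges $(\star,\star)$, so we may take $\phi_1(\star)=\phi_2(\star)=0$. Then $\phi_1\le1$ and $\phi_2\ge0$. The fair policy $1\wedge\inf_{y\in\mathcal X}\{\phi_2(y)+\|\cdot-y\|\}$ lies between $\phi_1$ and $\phi_2$. Take $p^*$ to be its image under $\mathsf K$.

Let $\Pi$ be the restriction of the plan to $\mathcal X^2$. Then $p^*(x)-p^*(y)=\|x-y\|$ holds $\Pi$-almost everywhere. Moreover, $p^*=1$ on the mass sent to $\star$, and $p^*=0$ on the mass received from $\star$.

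By disintegrating the plan, attach to each context $X$ a random mark $\omega$. The mark is the pair $(x,y)$ to which $X$ belongs, or $\star$ if $X$ is matched with $\star$ or lies on $H$. We let $P$ and $P_n$ include the marks. On pairs, both $\tau_+P$ and $\tau_-P$ induce the measure $\Pi$. Put $\ell(\omega)=f(y)-f(x)\ge0$. Then
$$-P(\tau f)=\int\ell\,d\Pi+P(|\tau f|;\,\omega=\star).\tag2$$
So $p^*$ is optimal, and both sides equal $\Gamma(p)$.

**Step 4: Projection along rays.** Classify a pair by the side and the layer $\mathcal A_s$ of its endpoint farther from $H$, preferring $x$ in a tie. A class $\mathfrak c$ at level $s$ has $\Pi(\mathfrak c)\le2s\pi_s$. Its segments cross the hyperplane $H_{\mathfrak c}=\{\tau=\pm s/2\}$ on that side at points $z(\omega)$. These lie in a cube $Q_{\mathfrak c}\subset H_{\mathfrak c}$ of side $3\sqrt d$.

Both endpoints are at distance at least $s/2$ from $H_{\mathfrak c}$, and $x-z(\omega)$ is a positive multiple of $z(\omega)-y$. So (1) gives, for $u\in H_{\mathfrak c}$,
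$$\operatorname{exc}(u):=\|x-u\|+\|u-y\|-\|x-y\|\le Cs^{1-\alpha}|u-z(\omega)|^\alpha.$$
Both $p$ and $p^*$ satisfy $p(x)-\|x-u\|\le p(u)\le p(y)+\|u-y\|$. Subtracting gives
$$f(x)-\operatorname{exc}(u)\le f(u)\le f(y)+\operatorname{exc}(u).\tag3$$

Define $\bar f(\omega)=0$ if $\omega=\star$ or $s<1/n$. Otherwise, if $\alpha=1$, put $\bar f(\omega)=f(z(\omega))$. If $\alpha>1$, let $J\ge0$ be the largest integer with $2^{J\alpha}\le1\vee\sqrt{n\pi_s}$. Let $\bar f(\omega)$ be the Lebesgue average of $f$ over the dyadic subcube of $Q_{\mathfrak c}$ of generation $J$ containing $z(\omega)$.

Put $g=\tau(X)\{f(X)-\bar f(\omega)\}$. By (2) and (3), $P|g|\le2\Gamma(p)+CW$. On $\{X\in\mathcal A_s\}$, the function $g$ depends on $p$ only through its values on $\mathcal B\cap\{|\tau|\ge s/2\}$, for a fixed ball $\mathcal B$, and this dependence is $4s$-Lipschitz. Apply Lemmas 1 and 6 to each layer with $s\ge1/n$, taking $a=Cs^{2-\alpha}$. The other layers contribute $O(1/n)$. We obtain
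$$\mathbb EZ\le CW+\sum_{\mathfrak c}\mathbb E\sup_{p\in\mathcal C}\{\Xi_{\mathfrak c}(\bar f)-\Gamma_{\mathfrak c}/4\}.\tag4$$
Here the sum is over classes with $s\ge1/n$, $\Gamma_{\mathfrak c}=\int_{\mathfrak c}\ell\,d\Pi$, and
$$\Xi_{\mathfrak c}=\frac1n\sum_{i:\,\omega_i\in\mathfrak c}\tau(X_i)\delta_{z(\omega_i)}.$$
Fix a class and drop the subscript from $\Xi$. This random signed measure is centred, and
$$\mathbb E\,\Xi(Q)^2\le\frac{4s}n\,\Pi\{\omega\in\mathfrak c:z(\omega)\in Q\}.\tag5$$

**Step 5: The case $\alpha=1$, $m=2$.** Rescale $Q_{\mathfrak c}$ to the unit square. Let $e_k$ be its orthonormal cosine basis, with eigenvalues $\lambda_k=\pi^2|k|^2$. Neumann heat flow for time $1/n$ moves the Lipschitz function $f$ by at most $Cn^{-1/2}$, and $\Xi$ has total variation at most $2s$. By Cauchy–Schwarz,
$$|\Xi(f)|\lesssim sn^{-1/2}+|\Xi(Q_{\mathfrak c})|+\Big\{\sum_{k\ne0}\lambda_k^{-1}e^{-2\lambda_k/n}\,\Xi(e_k)^2\Big\}^{1/2}.$$
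Since $\mathbb E\,\Xi(e_k)^2\lesssim s^2/n$, the class contributes at most $Cs\sqrt{\log(en)/n}$ to (4). Summing over $s$ finishes this case.

**Step 6: A gradient bound for $\alpha>1$.** Let $u\in H_{\mathfrak c}$ be a point where $p$ and $p^*$ are differentiable along $H_{\mathfrak c}$. Let $\zeta$ be the gradient of the norm at $x-u$. For $w$ parallel to $H$, compare Lemma 1(a) with the bound $p(u+w)\ge p(x)-\|x-u-w\|$. Using (1) and $p(u)\le p(y)+\|u-y\|$, we get
$$\{\zeta-\nabla p(u)\}^\top w\le\ell(\omega)+\operatorname{exc}(u)+Cs^{1-\alpha}|w|^\alpha.$$
The same inequality holds for $p^*$ with $\ell=0$. Optimising over $w$ in both gives
$$|\nabla f(u)|\lesssim\{\ell(\omega)/s\}^{1/\alpha^*}+\{|u-z(\omega)|/s\}^{\alpha-1}.\tag6$$

Let $M=\Pi(\mathfrak c)>0$, and let $\mathbb E_u$ denote the average over $u\in Q_{\mathfrak c}$. Consider the pairs in $\mathfrak c$ for which $z(\omega)$ lies in the same dyadic cube of generation $j$ as $u$. Write their $\Pi$-mass as $M2^{-jm}\mu_j(u)$, and let $\ell_j(u)$ be the average of $\ell$ over them. Then $(\mu_j)$ is a martingale of mean one, and $\mathbb E_u\mu_j\ell_j=\Gamma_{\mathfrak c}/M$.

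Suppose $\mu_j(u)>0$. Average (6) over these pairs at the last generation $i\in[j,J]$ with $\mu_i\ge\mu_j/2$. Either $i=J$ or $\mu_{i+1}<\mu_j/2$, so
$$|\nabla f|\lesssim\sum_{i=j}^J\mathbf 1_{\{\mu_i\ge\mu_j/2\}}\Big(\frac{\ell_i}s\Big)^{1/\alpha^*}+s^{1-\alpha}\Big\{2^{-J(\alpha-1)}+\sum_{i>j}2^{-i(\alpha-1)}\mathbf 1_{\{\mu_i<\mu_j/2\}}\Big\}.\tag7$$

**Step 7: Summation over generations.** Write $\bar f$ as a telescoping sum of dyadic averages. By the Poincaré inequality, the averages of $f$ over a cube of generation $j$ and over one of its children differ by at most $C2^{-j}$ times the average of $|\nabla f|$ over the cube.

Write the sum of $|\Xi(Q')|$ over the children $Q'$ as $Y_j\sqrt{sM2^{-jm}\mu_j/n}$. By (5), $\mathbb EY_j(u)^2\le C$, and $Y_j$ does not depend on $p$. Since $m=2\alpha$,
$$|\Xi(\bar f)|\lesssim|\Xi(Q_{\mathfrak c})|+\sqrt{\frac{sM}n}\sum_{j<J}2^{j(\alpha-1)}\,\mathbb E_u\big[Y_j\sqrt{\mu_j}\,|\nabla f|\big].$$
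The first term has mean at most $Cs\sqrt{\pi_s/n}$. For $J\ge1$, we insert the two parts of (7) into the second term.

For the first part, Cauchy–Schwarz and Jensen's inequality, with $2/\alpha^*\le1$, give
$$\mathbb E_u\big[Y_j\sqrt{\mu_i}\,\ell_i^{1/\alpha^*}\big]\le(\mathbb E_uY_j^2)^{1/2}(\Gamma_{\mathfrak c}/M)^{1/\alpha^*}.$$
Its contribution is thus at most $\Gamma_{\mathfrak c}^{1/\alpha^*}Y$, where
$$Y=C(sM)^{1/\alpha-1/2}n^{-1/2}\sum_{j<J}(J-j+1)2^{j(\alpha-1)}(\mathbb E_uY_j^2)^{1/2}.$$
By Young's inequality this is at most $\Gamma_{\mathfrak c}/4+CY^\alpha$. Moreover,
$$\mathbb EY^\alpha\lesssim(s^2\pi_s)^{1-\alpha/2}n^{-\alpha/2}2^{J\alpha(\alpha-1)}\le s^{2-\alpha}\sqrt{\pi_s/n}.$$

For the second part, note that for $a>0$ and $b\ge0$,
$$\sqrt a+\frac{b-a}{2\sqrt a}-\sqrt b=\frac{(\sqrt a-\sqrt b)^2}{2\sqrt a}\ge\frac{\sqrt a}{24}\mathbf 1_{\{b<a/2\}}.$$
The martingale property therefore gives
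$$\sum_{j\ge0}\mathbb E_u\big[\sqrt{\mu_j};\,\mu_{j+k}<\mu_j/2\big]\le24\sum_{j\ge0}\big(\mathbb E_u\sqrt{\mu_j}-\mathbb E_u\sqrt{\mu_{j+k}}\big)\le24k.$$
The second contribution does not depend on $p$, and its mean is at most
$$Cs^{1-\alpha}\sqrt{sM/n}\sum_{k\ge1}k\,2^{-k(\alpha-1)}\lesssim s^{2-\alpha}\sqrt{\pi_s/n}.$$
Summing over the classes in (4) gives $\mathbb EZ\lesssim W$. ∎

## B Proofs of results in Section 4

### B.1 The probe

Fix $|\theta|\le2C_\beta$ and $\varepsilon=\bar\rho_n$, and write $\Gamma=\Gamma_\theta$. Define a norm on $\mathbb R^D$ by
$$N(e)=\varepsilon|e|\vee\max_{p,p'\in\mathcal P}\frac{e^\top\psi(p,p')}{\sqrt{1+\{\Gamma(p)+\Gamma(p')\}/\varepsilon}}.$$

**Lemma 7.** *There is a random variable $K\ge1$ with $K=O_*(1)$ such that the output of Algorithm 1 satisfies*
$$u^\top v\ge N(u)/K,\qquad w\{\Gamma(p^+)+\Gamma(p^-)\}\le K\varepsilon,\qquad|v-\sqrt w\,\psi(p^+,p^-)|\le K\varepsilon.$$
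*Consequently $|e^\top v|\le3KN(e)$ for all $e$.*

*Proof.* Write $N=N(u)\ge\varepsilon$. For each scale $s$, put $r=sN/\varepsilon\ge s$ and
$$G_s=\Gamma(p_s^+)+\Gamma(p_s^-),\qquad\zeta_s=|\hat\psi_s-\psi(p_s^+,p_s^-)|,\qquad\eta_s=\Gamma_{\theta+su}(p_s^+)+\Gamma_{\theta-su}(p_s^-)+s\zeta_s.$$
By Theorem 2 and Hoeffding's inequality,
$$Y:=1+\varepsilon^{-1}\sum_{s\in2^{\mathbb Z}}\min\{r,1/r\}^{1/2}\Big(\frac{\eta_s}{1+s}+\zeta_s\Big)=O_*(1).$$
Compare $p_s^+$ with any $p$, and $p_s^-$ with any $p'$. This gives
$$b_s-G_s+\eta_s\ge s\,u^\top\psi(p,p')-\Gamma(p)-\Gamma(p').\tag8$$
In particular $G_s\le b_s+\eta_s$. Put $K_0=144Y^2$.

**Step 1: The selected scale is informative.** Suppose first that $N\ge K_0\varepsilon$. Choose $p,p'$ with $u^\top\psi(p,p')=N\lambda$, where $\lambda^2=1+\{\Gamma(p)+\Gamma(p')\}/\varepsilon$. Choose $s$ with $K_0\lambda\le r<2K_0\lambda$, so that $s\le2\lambda$. By (8),
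$$b_s\ge(r\lambda-\lambda^2-3\lambda Y\sqrt r)\varepsilon\ge r\lambda\varepsilon/2.$$
This scale is admissible and has $b_s\ge\varepsilon r^2/(4K_0)$. Hence a scale is selected, and it satisfies
$$b_s\ge\varepsilon r^2/K_0^2.\tag9$$
If instead $N<K_0\varepsilon$, every admissible scale satisfies (9).

So whenever a scale is selected, $u^\top v\ge\sqrt{\varepsilon b_s}/s\ge N/K_0$. If none is selected, then $u^\top v=\varepsilon>N/K_0$ and the other claims are immediate.

**Step 2: Its errors are small.** If the selected scale has $r\ge1$, then (9) gives $w\le K_0^2/r^2$. Hence $w\eta_s\le2K_0^2Y\varepsilon$ and $\sqrt w\,\zeta_s\le K_0Y\varepsilon$.

If $r<1$, then $\eta_s+\zeta_s\le2Y\varepsilon/\sqrt r$. The definition of $N$ and the bound $\varepsilon\le b_s$ give
$$b_s\le r(\varepsilon+G_s)+s\zeta_s\le r(\varepsilon+b_s+\eta_s+\zeta_s)\le4Yb_s\sqrt r.$$
Thus $r^{-1/2}\le4Y$, and so $\eta_s+\zeta_s\le8Y^2\varepsilon$.

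Since $w\le1$ and $wG_s\le\varepsilon+w\eta_s$, the three claims hold with $K=3K_0^2Y$. They imply $|e^\top v|\le(\sqrt{1+K}+K)N(e)$. ∎

### B.2 Proof of Theorem 3

Fairness holds because $\mathcal P$ is convex. Write $\Gamma_j=\Gamma_{\hat\theta_j}$, $\Gamma_*=\Gamma_{\theta^*}$ and $e_j=\hat\theta_j-\theta^*$. Let $N_j$ be the norm defined by $(\hat\theta_j,\varepsilon_j)$.

Each call in Algorithm 2 uses contexts independent of its other inputs. Theorem 2 and Lemma 7 therefore apply conditionally, with variables $K_1,\dots,K_D$ for the $D$ probes. They give
$$\Gamma_j(p^{(j+1)})=O_*(\varepsilon_j).\tag{10}$$

**Step 1: Regression.** Consider a block of $n$ rounds played with a fixed policy $p$. For arm $k$, put $Z_t=\tilde X_t\mathbf 1\{A_t=k\}$, $V=I+\sum_tZ_tZ_t^\top$ and $M=\mathbb EZ_tZ_t^\top$. The estimator $\hat\beta_k$ is the projection of the ridge estimator onto the ball, in the norm defined by $V$. Given the $Z_t$, each coordinate of the whitened noise sum is $\sigma$-sub-Gaussian. Hence $|V^{1/2}(\hat\beta_k-\beta_k^*)|=O_*(1)$.

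For $1\le x\le nD$, whiten the matrices $Z_tZ_t^\top+xI/n$ by $nM+xI$. They then have norm at most $2D/x$, and their means sum to $I$. The matrix Chernoff bound (Tropp, 2015, Theorem 5.1.1) gives $nM\preceq2xV$ with probability at least $1-De^{-x/(16D)}$. For $x>nD$ this inequality always holds. Combining the two arms, the estimation error $e$ satisfies
$$\int(e^\top\tilde x)^2\min\{p,1-p\}\,dP=O_*(1/n).\tag{11}$$

**Step 2: The probes span all directions.** The matrix $(u_l^\top v_i)$ is triangular with positive diagonal, so the $u_i$ form a basis. Write $e=\sum_lc_lu_l$ and $S_i=\sum_{l\le i}|c_l|N_j(u_l)$. Since $e^\top v_i=\sum_{l\le i}c_lu_l^\top v_i$, Lemma 7 gives
$$|c_i|N_j(u_i)\le K_i|e^\top v_i|+3K_i^2S_{i-1}.$$
By induction,
$$N_j(e)\le S_D\le\Big(\prod_i4K_i^2\Big)\sum_i|e^\top v_i|.$$
Lemma 7 also gives
$$|e^\top v_i|\le\Big\{w_i\int(e^\top\tilde x)^2|p_i^+-p_i^-|\,dP\Big\}^{1/2}+K_i\varepsilon_j|e|.$$
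By construction, $w_i|p_i^+-p_i^-|\le2D\min\{p^{(j+1)},1-p^{(j+1)}\}$. Also $|e_{j+1}|\le4C_\beta$. So (11) yields $N_j(e_{j+1})=O_*(\varepsilon_j)$.

**Step 3: Contraction.** Define
$$B_j=\max_{p,p'\in\mathcal P}\big[e_j^\top\psi(p,p')-\tfrac14\{\Gamma_*(p)+\Gamma_*(p')\}\big]\ge0.$$
Comparing a policy with the maximisers for $\hat\theta_j$ and for $\theta^*$ shows that
$$\Gamma_j\le\tfrac54\Gamma_*+B_j,\qquad\Gamma_*\le\tfrac43(\Gamma_j+B_j).$$
The definition of $N_j$ gives
$$e_{j+1}^\top\psi(p,p')\le\tfrac18\{\varepsilon_j+\Gamma_j(p)+\Gamma_j(p')\}+2N_j(e_{j+1})^2/\varepsilon_j.$$
Hence $B_{j+1}\le B_j/4+O_*(\varepsilon_j)$. Since $B_0\le C$ and $\varepsilon_j\le\sqrt2\,\varepsilon_{j+1}$, we get $B_j=O_*(\varepsilon_j)$.

By (10), $\Gamma_*(p^{(j+1)})=O_*(\varepsilon_j)$. The terms $2^j\varepsilon_j$ grow geometrically, so summing over epochs gives $\mathfrak R_T=O_*(T\bar\rho_T)$. ∎

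## C Proofs of results in Section 5

In each construction the rewards are fixed and only the context law varies. The reward gap is a constant multiple of $\tau(x)=\mathbf n^\top(x-z_0)$, where $\mathbf n$ is a unit vector and $z_0$ is a fixed interior point. Write $V(P)=\max_{p\in\mathcal P}P(\tau p)$.

**Lemma 8.** *Let $P_\xi$ be probability laws depending affinely on $\xi\in[-1,1]^I$. Draw $\xi$ uniformly from $\{\pm1\}^I$, and put $\bar\xi=\mathbb E[\xi\mid X_1,\dots,X_T]$. Every learner has*
$$\max_\xi\mathbb E_\xi\mathfrak R_T\gtrsim T\{\mathbb EV(P_\xi)-\mathbb EV(P_{\bar\xi})\}.$$
*Moreover, $\mathbb E|\bar\xi_i|$ is at most the largest total variation distance between $P_\xi^{\otimes T}$ and $P_{\xi'}^{\otimes T}$, over sign vectors differing only at $i$.*

*Proof.* Given the contexts, $p_t$ is independent of $\xi$. So $\mathbb EP_\xi(\tau p_t)=\mathbb EP_{\bar\xi}(\tau p_t)\le\mathbb EV(P_{\bar\xi})$. Also, $\mathbb E|\bar\xi_i|$ equals the total variation distance between the laws of the contexts given $\xi_i=1$ and given $\xi_i=-1$. This distance is jointly convex. ∎

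Below, $\kappa>0$ is a small constant that is chosen last.

### C.1 Proof of Theorem 4(a)

Let $\tau=x_1-1/2$. Put $r=1/2$ if $L<1$, and $r=1/(4L)$ otherwise. Let $P_\xi$ have density proportional to $(1+\xi\delta\operatorname{sign}\tau)\mathbf 1\{|\tau|\le r\}$, where $\delta=\kappa/\sqrt T$.

Pairing each point with its reflection shows that $p_0=[1/2+L\tau]_{[0,1]}$ is optimal for $P_0$. Put $c_0=1/2-Lr>0$. The policies $[p_0+\xi c_0]_{[0,1]}$ give
$$\mathbb EV(P_\xi)\ge V(P_0)+c_0\delta P_0|\tau|.$$
On the other hand, $V(P_{\bar\xi})\le V(P_0)+|\bar\xi|\delta$, and Pinsker's inequality gives $\mathbb E|\bar\xi|\le C\kappa$. Apply Lemma 8. ∎

### C.2 A family of densities bounded above and below

Let $\mathbf n=(1,0,\dots,0)^\top$ if $\nu\le2$, and $\mathbf n=\mathbf 1/\sqrt d$ if $\nu>2$. Use coordinates $x=z_0+\tau\mathbf n+u$ with $u\perp\mathbf n$.

The vector $\|\mathbf n\|\mathbf n$ is a subgradient of the norm at $\mathbf n$. There is $a_0>0$ such that, for $u\perp\mathbf n$ with $|u|\le a\le a_0$,
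$$\text{the dual norm of }\|\mathbf n\|\mathbf n+u\text{ is at most }1+Ca^{\alpha^*},\tag{12}$$
where $a^\infty=0$. For $\nu\le2$ this is a direct computation. For $\nu>2$, the dual norm is smooth near $\mathbf n$ with gradient parallel to $\mathbf n$ at that point, and it is locally linear when $\nu=\infty$.

If $\int\varphi=0$, let $\mathcal T(\varphi)$ be the least cost of transporting $\varphi_+$ to $\varphi_-$ at cost $|u-u'|^\alpha$.

**Lemma 9.** *There are a point $z_0$, a cube $U\subset\mathbf n^\perp$, and laws $P_\varphi$ depending affinely on $\varphi:U\to[-1,1]$, with the following properties. Their densities lie in $[c,C]$, and $\mathrm{KL}(P_\varphi\|P_{\varphi'})\le C\int_U(\varphi-\varphi')^2$. If $\int_U\varphi=0$, and $\Psi$ is $a$-Lipschitz on $U$ with $a\le a_0$ and vanishes on $\partial U$, then*
$$c\int_U\varphi\Psi-C\big(a^{\alpha^*}+\|\Psi\|_\infty^2\big)\le V(P_\varphi)-V(P_0)\le C\,\mathcal T(\varphi).$$

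*Proof.* **Step 1: A policy and a pairing.** We construct a fair policy $p_0$ that equals $1$ only where $\tau>0$ and equals $0$ only where $\tau<0$. Each $x\notin H$ with $0<p_0(x)<1$ gets a random partner $x'\in\mathcal X$ on the other side of $H$, with
$$p_0(x)-p_0(x')=\operatorname{sign}\tau(x)\,\|x-x'\|,\qquad|\tau(x)/\tau(x')|\le C.$$
For uniform $x$, the partner will have a bounded density.

For $\nu\le2$, let $z_0$ be the centre of the cube, $p_0=[1/2+L\tau]_{[0,1]}$, and $x'$ the reflection of $x$.

For $\nu>2$, put $S(x)=\sum_ix_i-1/4$, $\mathcal K=\{x\ge0:S(x)\le0\}$ and $s_0=1/(4+4L)$. Let $z_0$ be the diagonal point with $S=s_0$. Let $p_0=1\wedge\operatorname{dist}(\cdot,\mathcal K)$, with distance measured in $\|\cdot\|$.

If $x\ge0$ and $S(x)>0$, its Euclidean projection onto $\mathcal K$ is $\pi(x)=(x-y\mathbf 1)_+$ for some $y>0$. This point is also nearest in $\|\cdot\|$. Indeed, the gradient of the norm at $x-\pi(x)$ is nonnegative and is maximal on the support of $\pi(x)$, so it supports $\mathcal K$ at $\pi(x)$. The case $\nu=\infty$ follows by taking limits.

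Choose $s'$ uniformly in $[2s_0,3s_0]$ if $\tau(x)<0$, and in $[s_0/3,s_0/2]$ if $\tau(x)>0$. Put
$$x'=\pi(x)+\frac{s'}{S(x)}\{x-\pi(x)\}.$$
Then $x'\in\mathcal X$, $S(x')=s'$, $\pi(x')=\pi(x)$ and $p_0(x')\le3Ls_0<1$. Between fixed levels of $S$, the inverse of $x\mapsto x'$ is $C$-Lipschitz, because $\pi$ is $1$-Lipschitz. So $x'$ has a bounded density, and all the required properties hold.

**Step 2: The laws.** Let $P_{\rm bg}$ be proportional to
$$\int_{\mathcal X}\mathbb E\Big[\delta_x+\mathbf 1\{0<p_0(x)<1\}\,|\tau(x)/\tau(x')|\,\delta_{x'}\Big]dx.$$
Its density lies in $[c,C]$. The integrand of $P_{\rm bg}(\tau p)$ is $\tau(x)\{p(x)-p(x')\}$ for paired $x$, and $\tau(x)p(x)$ otherwise. The policy $p_0$ maximises it pointwise.

Choose a small cube $U$ around $0$. On the cylinder $\{x\in\mathcal X:u\in U\}$ we have $p_0=[p_0(z_0)+\tau\|\mathbf n\|]_{[0,1]}$. If either member of a pair lies in this cylinder, then both have the same $u$.

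Choose $r>0$ so that the tube $\{|\tau|\le r,\ u\in U\}$ lies in $\mathcal X$ and $p_0$ stays away from $0$ and $1$ on it. Let $P_\varphi$ be the equal mixture of $P_{\rm bg}$ and the law on the tube with density proportional to $1+\varphi(u)\operatorname{sign}\tau$. The density and divergence bounds follow, and $p_0$ is optimal for both components of $P_0$.

**Step 3: Upper bound.** Couple $1+\varphi$ with $1-\varphi$ at cost at most $2\mathcal T(\varphi)$. By (1), for $\tau>0$ and fair $p$,
$$\tau\{p(\tau,u)-p(-\tau,u')\}\le2\tau^2\|\mathbf n\|+C\tau^{2-\alpha}|u-u'|^\alpha.$$
Integrating over the coupling and over $\tau$ proves the upper bound.

**Step 4: Lower bound.** Let $p=[p_0(z_0)+\tau\|\mathbf n\|+\Psi(u)]_{[0,1]}$ on the cylinder, and $p=p_0$ elsewhere. By (12), $p/(1+Ca^{\alpha^*})$ is fair.

For small $a_0$ there is no clipping on the tube, so the tube gains a constant multiple of $\int\varphi\Psi$. The background integrand changes only if the unclipped value of $p_0$ at $x$ or $x'$ is within $\|\Psi\|_\infty$ of $0$ or $1$. This event has measure $O(\|\Psi\|_\infty)$, and the change on it is $O(\|\Psi\|_\infty)$. ∎

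### C.3 Proof of Theorem 4(b)

**Step 1: One scale.** Split $U$ into cubes of side $h$, with $h^m\asymp\kappa/T$. Fix a nonzero $1$-Lipschitz function on the unit cube that has mean zero and vanishes on the boundary. Let $\varphi_\xi$ equal its rescaled copy, multiplied by $\xi_i$, on the $i$th cube.

Apply Lemma 9 with $\Psi=a_1h^\alpha\varphi_\xi$, which is $a_1h^{\alpha-1}$-Lipschitz. For a small constant $a_1$, we get $V(P_{\varphi_\xi})\ge V(P_0)+ch^\alpha$. Transporting within cubes gives $\mathcal T(\varphi_{\bar\xi})\le Ch^{\alpha+m}\sum_i|\bar\xi_i|$, and Pinsker's inequality gives $\mathbb E|\bar\xi_i|\le C\sqrt\kappa$.

Lemma 8 now yields regret at least $cTh^\alpha\asymp T^{1-\alpha/m}$. This settles every case except $\alpha=1$, $m=2$.

**Step 2: The case $\alpha=1$, $m=2$.** Take squares of side $h\asymp T^{-1/4}$. Put $\delta=\kappa T^{-1/4}$ and $K=\lfloor T^{1/8}\rfloor$. On each square, rescaled to $[0,1]^2$, let
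$$\varphi_\xi=\delta\sum_{k\in\{1,\dots,K\}^2}\xi_ke_k,\qquad e_k(u)=2\cos(\pi k_1u_1)\cos(\pi k_2u_2),$$
with separate signs for different squares. Then $|\varphi_\xi|\le2\kappa$, and $\mathbb E\bar\xi_k^2\le\mathbb E|\bar\xi_k|\le C\kappa$. Put $\lambda_k=\pi^2|k|^2$ and $\Sigma=\sum_k\lambda_k^{-1}\asymp\log T$.

For $1$-Lipschitz $f$, we have $\int f\sum_k\bar\xi_ke_k\le(\sum_k\bar\xi_k^2/\lambda_k)^{1/2}$. By Kantorovich–Rubinstein duality,
$$\mathbb E\,\mathcal T(\varphi_{\bar\xi})\le Ch\delta\sqrt{\kappa\Sigma}.$$

In the other direction, put $\Phi=\sum_k\xi_ke_k/\lambda_k$ and $\chi=\sin^2(\pi u_1)\sin^2(\pi u_2)$. Then $\mathbb E\int\chi\Phi\sum_k\xi_ke_k\ge\Sigma/16$. By Khintchine's inequality, $G=\int\{|\nabla\Phi|^4+|\nabla(\chi\Phi)|^4\}$ has mean at most $C\Sigma^2$.

We use the Acerbi–Fusco truncation lemma (Diening et al., 2008). For $F\in W_0^{1,4}((0,1)^2)$ and $y>0$, it gives a $Cy$-Lipschitz function that vanishes on the boundary and equals $F$ outside a set of measure at most $Cy^{-4}\int|\nabla F|^4$. Let $\Psi_0$ be this truncation of $\chi\Phi$. Integration by parts and Hölder's inequality give
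$$\int(\chi\Phi-\Psi_0)\sum_k\xi_ke_k=\int\nabla(\chi\Phi-\Psi_0)^\top\nabla\Phi\le CG/y^2.$$
With $y$ a large multiple of $\sqrt\Sigma$, we obtain $\mathbb E\int\Psi_0\sum_k\xi_ke_k\ge\Sigma/32$.

Apply Lemma 9 with $\Psi=ch\Psi_0/\sqrt\Sigma$ on each square. The difference in Lemma 8 is at least
$$(c-C\sqrt\kappa)\,h\delta\sqrt\Sigma-Ch^2.$$
For small $\kappa$ and large $T$, this is of order $\sqrt{\log T/T}$. ∎

### C.4 Proof of Theorem 4(c)

Let $\mathbf n=\mathbf 1/\sqrt d$, and let $z_0$ be the centre of the cube. The convex function $F(w)=\|\mathbf n+w\|$ on $\mathbf n^\perp$ is smooth and strongly convex near $0$, with $\nabla F(0)=0$. Hence there is $c_1>0$ such that, for small $w$ and all $v\perp\mathbf n$,
$$F(w+v)-F(w)-\nabla F(w)^\top v\ge c_1\min\{|v|^2,|v|\}.$$

**Step 1: Rays from a boundary function.** Let $q\in C^1(H)$ satisfy $|q|,|\nabla q|\le c_0$, where $c_0$ is small. Let $p_q$ be the canonical policy that equals $1/2+q$ on $H$. Suppose that, for some $h\in H$ and $r,r'\le c_0$,
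$$-|u-h|^2/r\le q(u)-q(h)-\nabla q(h)^\top(u-h)\le|u-h|^2/r'\quad\text{for all }u\in H.\tag{13}$$
Solve $\nabla F(w)=\nabla q(h)$, and put $x_h=h+c_1r(\mathbf n+w)$ and $y_h=h-c_1r'(\mathbf n+w)$. The inequality for $F$ gives
$$\|x_h-u\|\ge\|x_h-h\|-\nabla q(h)^\top(u-h)+\min\{|u-h|^2/r,\ c_1|u-h|\}.$$
With (13) and $2c_0\le c_1$, this shows that $h$ minimises $q(u)+\|x_h-u\|$. In the same way, $h$ maximises $q(u)-\|u-y_h\|$. Therefore
$$p_q(x_h)=\tfrac12+q(h)+\|x_h-h\|,\qquad p_q(y_h)=\tfrac12+q(h)-\|h-y_h\|.\tag{14}$$

**Step 2: Nested caps.** Let $M$ be a large integer. Define $\lambda$ and $\gamma$ by $\lambda^m=\gamma=c_2/M$, where $c_2$ is a small constant. Fix a small cube $U\subset H$ near $z_0$ and a large integer $B$. For $M<j\le2M$, split $U$ into $B^{jm}$ cubes of side $l_j$.

Retain a cube of level $i$ if, for every $M<j<i$, its distance from all centres of level $j$ is at least $l_i+2\lambda l_j$. The fraction discarded is at most
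$$C\sum_{M<j<i}(B^{j-i}+\lambda)^m\le C(B^{-1}+c_2)\le1/2.$$
The *cap* of a retained cube of level $j$ is the ball of radius $\lambda l_j$ about its centre.

Let $b\le c\lambda l_{2M}$. Within distance $\lambda l_j/2$ of each such centre, place of order $(\lambda l_j/b)^m$ *sites* at mutual distance at least $b$. Group them into couples $\{h,h'\}$ with $|h-h'|=b$. The total number of sites is of order $M\lambda^mb^{-m}\asymp b^{-m}$. Each couple carries one parameter, $\xi_h=-\xi_{h'}\in[-1,1]$.

**Step 3: The boundary functions.** Let $0\le\chi\le1$ be smooth, equal to $1$ on $\{|v|\le1/4\}$, and supported in $\{|v|<1/2\}$. Put $\Theta(v)=\chi(v)\sqrt{\lambda^2+|v|^2}$. Then $-CI\preceq\nabla^2\Theta\preceq CI/\lambda$ everywhere, and $\nabla^2\Theta\succeq I/(3\lambda)$ on $\{|v|\le\lambda\}$.

To a retained cube of level $j$ with centre $o$, assign the bump
$$\gamma l_j\,\Theta\Big(\frac{u-o}{l_j}\Big)+\delta_j\sum_h\xi_h\,\chi\Big(\frac{u-h}b\Big),\qquad\delta_j=\frac{c_3\gamma b^2}{\lambda l_j},$$
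where the sum is over the sites of its cap. For small $c_3$, the bump takes values in $[0,C\gamma l_j]$ and has gradient at most $C\gamma$. Its Hessian lies between $-C\gamma I/l_j$ and $C\gamma I/(\lambda l_j)$, since the convexity of $\Theta$ on the cap absorbs the second term.

Let $q_\xi$ be the sum of all bumps. Then $|q_\xi|,|\nabla q_\xi|\le CM\gamma\le c_0$.

Fix a site $h$ of level $j$. The bumps of levels at most $j$ together obey the Hessian bounds of level $j$, up to a constant. Bumps of level $i>j$ vanish within distance $l_i+\lambda l_j$ of $h$. Their sum at $u$ is therefore nonnegative, zero if $|u-h|<\lambda l_j$, and always at most $C\gamma|u-h|$.

It follows that (13) holds with $r=r_j:=l_j/(C\gamma)$ and $r'=\lambda r_j$, and $r_j\le c_0$ for large $M$. Moreover,
$$\nabla q_\xi(h)=\nabla q_0(h),\qquad q_\xi(h)=q_0(h)+\xi_h\delta_j.$$
So $x_h$ and $y_h$ do not depend on $\xi$. By (14), $p_{q_\xi}=p_{q_0}+\xi_h\delta_j$ at both points.

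**Step 4: The laws.** Let $P_\xi$ give mass $\mu$ to each $y_h$ and mass $\lambda\mu(1+\xi_h)$ to each $x_h$, where $\mu\asymp b^m$ normalises. Then
$$P_\xi(\tau p)=\sum_hc_1\lambda r_j\mu\,\{(1+\xi_h)p(x_h)-p(y_h)\},$$
where $j$ is the level of $h$. Since $\lambda r_j\delta_j\asymp b^2$, the policy $p_{q_\xi}$ gives, for every sign vector $\xi$,
$$V(P_\xi)\ge P_\xi(\tau p_{q_0})+cb^2.$$

For an upper bound, let $p$ be fair and put $f=p-p_{q_0}$. By (14), $f(x_h)\le f(y_h)$. Within a couple, (14), (1) and (13) give
$$f(x_h)-f(y_{h'})\le\|h-y_{h'}\|-\|h'-y_{h'}\|-q_0(h)+q_0(h')\le\frac{Cb^2}{\lambda r_j}.$$
Label the couple so that $\bar\xi_h\ge0$. Then
$$(1+\bar\xi_h)f(x_h)+(1-\bar\xi_h)f(x_{h'})-f(y_h)-f(y_{h'})\le\bar\xi_h\{f(x_h)-f(y_{h'})\}.$$
Summing over couples gives
$$V(P_{\bar\xi})\le P_{\bar\xi}(\tau p_{q_0})+Cb^2\mu\sum_h|\bar\xi_h|.$$

**Step 5: Conclusion.** Flipping one sign moves mass $2\lambda\mu$, so $\mathbb E|\bar\xi_h|\le2T\lambda\mu$. Take $b^m=\kappa/(T\lambda)$ and $M=\lfloor c\log T\rfloor$, with $c$ small enough that the condition on $b$ in Step 2 holds. The quantities $P_\xi(\tau p_{q_0})$ and $P_{\bar\xi}(\tau p_{q_0})$ have equal means. Lemma 8 therefore gives regret at least
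$$cTb^2\asymp T^{1-2/m}\lambda^{-2/m}\asymp T^{1-2/m}(\log T)^{2/m^2}.$$

It remains to meet the eigenvalue condition of $\mathcal G_{\rm gen}$. Mix $P_\xi$ equally with the uniform law on a fixed thin tube, symmetric about $H$, over a cube $U'\subset H$ at positive distance from $U$. For large $M$, (13) holds on $U'$ with $r=r'=c_0$. Every $p_{q_\xi}$ then equals $1/2+\tau\|\mathbf n\|$ on the tube and is optimal for this component. So the mixture only halves the lower bound. ∎

Corollary 5 follows from Theorems 3 and 4, since bounded densities satisfy Assumption 2.
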